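\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\gw}{\alpha_{\mathrm{GW}}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal{H}}
\allowdisplaybreaks

\title{\Large Learning-Augmented MAX-CUT:\\ Beating Goemans--Williamson by $\eps^{o(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

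\begin{abstract}
We study how much a noisy prediction of an optimal solution helps in finding a large cut. The prediction places each vertex on its correct side with probability $1/2+\eps$. Without it, the Goemans--Williamson ratio $\gw\approx0.878$ is optimal in polynomial time under the Unique Games Conjecture. With it, Cohen-Addad et al.\ [NeurIPS'24] obtain $\gw+\tilde\Omega(\eps^4)$, and their approach cannot give a margin above $\tilde O(\eps^2)$.

We show that the margin exceeds every fixed power of $\eps$. Our polynomial-time algorithm has approximation ratio
\[
\gw+\exp\Big(-O\big(\sqrt{\log(1/\eps)\log\log(1/\eps)}\big)\Big)
\]
on all weighted graphs, independently of their size. It needs only pairwise independent predictions and a lower bound on $\eps$. A single-pass algorithm for fully dynamic streams outputs a cut with the same guarantee, in polynomial time and $\tilde O(n)\cdot\eps^{-o(1)}$ space.
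\end{abstract}

\section{Introduction}

In the MAX-CUT problem we are given a weighted graph on $n$ vertices, and we look for a bipartition of the vertices that separates as much edge weight as possible. The problem has two well-known barriers. In one pass over a stream of edges, estimating the optimum to a factor better than $1/2$ takes $\Omega(n)$ space \cite{KK19}. In polynomial time, the ratio $\gw\approx0.878$ of Goemans and Williamson \cite{GW95} cannot be improved by a constant under the Unique Games Conjecture \cite{KKMO07}; a recent preprint \cite{Ope26} gives a direct proof of NP-hardness.

Both barriers have been studied with \emph{$\eps$-accurate predictions}. Here the algorithm also receives labels $Y\in\{-1,1\}^n$, each of which agrees with a fixed optimal cut $x^*$ with probability $1/2+\eps$. For the space barrier, Dong, Peng and Vakilian \cite{DPV25} obtained a $(1/2+\Omega(\eps^2))$-approximation of the value in $\poly(1/\eps)$ words. With Velusamy and Xu \cite{DPV+26}, they then obtained any ratio below $1$, provided that $\eps$ is known accurately. Weak predictions thus remove the space barrier to estimating the value.

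Much less is known about finding the cut efficiently, even in a stream where the algorithm has enough memory to write the cut down. Answering a question of Svensson, Cohen-Addad, d'Orsi, Gupta, Lee and Panigrahi \cite{CdG+24} achieved the ratio $\gw+\tilde\Omega(\eps^4)$. They average the predictions over the neighbors of each vertex, which is informative when degrees exceed roughly $1/\eps^2$. On sparser graphs they ignore the predictions and improve the Goemans--Williamson cut by local moves. Buhai et al.\ \cite{BGH+26} recently showed that, under the Unique Games Conjecture, the best prediction-free margin at maximum degree $d$ is $\tilde\Theta(1/d)$. So this strategy cannot yield more than $\tilde O(\eps^2)$, which leads to the following question.

\begin{center}
\begin{tcolorbox}[colback=white,colframe=lightgray,boxrule=1.5pt,arc=5mm,width=\textwidth]
\emph{Is the margin over $\gw$ that an efficient algorithm can extract from $\eps$-accurate predictions only polynomial in $\eps$?}
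\end{tcolorbox}
\end{center}

\subsection{Our Results}

We show that the answer is no. For $\eps\in(0,1/2]$ and a sufficiently large absolute constant $C$, let
\[
\Delta(\eps)=\exp\Big(-C\sqrt{\ln(8/\eps)\cdot\ln\ln(8/\eps)}\Big).
\]
Note that $\Delta(\eps)=\eps^{o(1)}$ as $\eps\to0$.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1/2]$. Given a weighted graph and pairwise independent $\eps$-accurate predictions, a randomized algorithm running in time $\poly(n,1/\eps)$ outputs a $(\gw+\Delta(\eps))$-approximate maximum cut with probability at least $0.99$.
\end{theorem}

The algorithm needs only a lower bound on the bias. It can be made robust by also running the Goemans--Williamson algorithm and keeping the better cut. Moreover, the predicted cut need not be optimal, since we compete with whichever cut the predictions describe. This lets us move the result to streams.

\begin{corollary}\label{cor:stream}
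Given pairwise independent $\eps$-accurate predictions, there is a single-pass algorithm for fully dynamic streams of an unweighted graph that outputs a $(\gw+\Delta(\eps)/2)$-approximate maximum cut with probability at least $2/3$. It uses $n\cdot\poly(\log n)/\Delta(\eps)^2$ space and time polynomial in $n$, $1/\eps$ and the length of the stream.
\end{corollary}

There are two further consequences. The first concerns \emph{partial predictions of rate $p$} \cite{CdG+24}, in which the correct label of each vertex is revealed with probability $p$, pairwise independently. The second uses no predictions.

\begin{corollary}\label{cor:other}
The following can be achieved with probability at least $2/3$.
\begin{enumerate}[label=(\alph*)]
\item The ratio $\gw+\Delta(p/2)$ in time $\poly(n,1/p)$, given partial predictions of rate $p$.
\item For every constant $D\ge1$, the ratio $\gw+\Delta(1/(20D))$ in time $2^{n/D}\poly(n)$.
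\end{enumerate}
\end{corollary}

Our algorithm solves one degree-$4$ sum-of-squares relaxation and applies three simple rounding rules. The analysis has three steps. First, suppose that no rule gains $N^{-9}$ over the Goemans--Williamson guarantee. We show that, as seen from a vertex $i$, a typical neighbor's vector has squared length at most $0.58$ outside a part that is spread over at least $N$ dimensions. This is less than $0.689$, the absolute value of the inner product on a typical edge.

Second, this gap forces the edges on which it occurs to form an almost perfect small-set expander, for sets of up to $N^{\Omega(\log N/\log\log N)}$ vertices. Third, on the part of the graph that has no small dense sets, random walks spread quickly, so the predictions reveal the projection of $x^*$ onto all large eigenvalues. Constraining the relaxation by this projection rules out the gap there too. The superpolynomial set size in the second step is the source of the margin $\eps^{o(1)}$.

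\subsection{Related Work}

The noisy prediction model for MAX-CUT and other constraint satisfaction problems comes from \cite{CdG+24,GMM25}. Ghoshal, Makarychev and Makarychev \cite{GMM25} obtain nearly optimal cuts when the average degree is large in terms of $\eps$. Aamand et al.\ \cite{ACG+25} obtain the ratio $\gw+\tilde\Omega(\eps^2)$ in a more informative model, where every edge carries independent predictions for its endpoints. For partial predictions, \cite{CdG+24} obtain $\gw+\Omega(p^2)$, and also about $0.858+\Omega(p)$. As in \cite{CdG+24}, we use the predictions only through a linear estimator of small variance.

Our rounding rules are not new. Moving vertices that lie close to the random hyperplane is due to Feige, Karpinski and Langberg \cite{FKL02}. Analyzing this step through the power series of $\arcsin$ is due to Hsieh and Kothari \cite{HK23}; see also \cite{BGH+26}. Ahn, DeHaan, Kim and Lee \cite{ADKL25} use a random perturbation to gain on edges of nearly zero angle. Closest to our first step is the work of Chang, Ghoshal and Lee \cite{CGL26}, who gain $2^{-O(d)}$ from a $d$-dimensional solution that satisfies triangle inequalities. With degree-$4$ constraints we gain $1/\poly(d)$, and we need the solution to be low-dimensional only locally and only in part.

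The connection between large eigenvalues, return probabilities and small non-expanding sets is due to Arora, Barak and Steurer \cite{ABS15}. Lemma~\ref{lem:local} is a version of their argument, and we use it in both the second and the third step.

\section{Preliminaries and Problem Statement}

\paragraph{Notations.}
The graph $G=(V,E)$ has positive edge weights, no loops and no isolated vertices. We view edge sets as symmetric sets of ordered pairs. Let $\mu$ be the probability distribution on $E$ proportional to the weights, let $\nu$ be its marginal on $V$, and let $P(i,j)=\mu(i,j)/\nu(i)$. We write $\E_{ij}$, $\E_i$ and $\E_{j|i}$ for expectations over $(i,j)\sim\mu$, $i\sim\nu$ and $j\sim P(i,\cdot)$. The value of a cut $x\in\{-1,1\}^V$ is $\val(x)=\E_{ij}(1-x_ix_j)/2$.

A \emph{field} is a map $F$ from $V$ to a Euclidean space. We put $\ip{F,F'}_\nu=\E_i\ip{F_i,F'_i}$. A matrix $B$ acts on fields by $(BF)_i=\sum_jB(i,j)F_j$, and we use the matrix norm given by
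\[
\|B\|_*^2=\E_i\sum_jB(i,j)^2.
\]
We fix $\gamma=1/100$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute. As usual, we treat semidefinite programming, eigendecomposition and Gaussian sampling as exact.

\paragraph{The Goemans--Williamson Constant~\cite{GW95}.}
The function
\[
\phi(\theta)=\frac{\theta}{\pi}-\gw\cdot\frac{1-\cos\theta}{2}
\]
is nonnegative on $[0,\pi]$, and vanishes only at $0$ and at $\theta^*\approx2.331$. We put $\rho=-\cos\theta^*\in(0.689,0.690)$. Since $\phi'(0)>0$ and $\phi''(\theta^*)>0$,
\begin{equation}\label{eq:slack}
\phi(\theta)=\Omega\big(\min\{\theta,(\theta-\theta^*)^2\}\big).
\end{equation}

\paragraph{Pseudo-expectations.}
A \emph{degree-$4$ pseudo-expectation} is a linear functional $\pE$ on polynomials of degree at most $4$ in $(x_i)_{i\in V}$, taken modulo $x_i^2=1$, such that $\pE1=1$ and $\pE p^2\ge0$ whenever $\deg p\le2$. Evaluation at a cut is an example. Optimizing over pseudo-expectations under linear constraints is a semidefinite program of polynomial size. Cauchy--Schwarz holds for polynomials of degree at most $2$, so every monomial has pseudo-expectation in $[-1,1]$.

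Let $\cH$ be the space of linear forms with the inner product $\ip{y,y'}=\pE[yy']$, modulo forms of norm zero. Let $v_i\in\cH$ be the unit vector given by $x_i$. By Cauchy--Schwarz, $|\pE[yM]|\le\|y\|$ for every monomial $M$ of degree at most $3$. We may therefore write vectors of $\cH$ as linear forms inside $\pE$.

\paragraph{Local Partitioning.}
The following lemma turns a large return probability into a small dense set. We prove it in Appendix~\ref{app:local}.

\begin{lemma}\label{lem:local}
Let $\omega$ be a positive measure on a finite set, and let $m$ be a symmetric nonnegative measure on pairs with $\sum_jm(i,j)\le\omega(i)$. Put $R(i,j)=m(i,j)/\omega(i)$. Let $k$ be a vertex and $t\ge0$ an integer such that $a=R^{2t}(k,k)$ and $\beta=R^{2t+2}(k,k)/a$ are positive. Then we can find in polynomial time a nonempty set $S$, inside the connected component of $k$, with
\[
\omega(S)\le\frac{64\,\omega(k)}{\beta^2a}\qquad\text{and}\qquad m(S\times S)\ge\frac{\beta}{32}\,\omega(S).
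\]
\end{lemma}

\paragraph{Problem Statement.}
There is a fixed unknown cut $x^*$. The algorithm receives $G$ and pairwise independent labels $Y_i\in\{-1,1\}$ with $\Pr[Y_i=x_i^*]=1/2+\eps$. Its goal is to output a cut whose value is large compared with $\val(x^*)$.

\section{The Simple Case of Low-Dimensional Solutions}\label{sec:round}

In this section we use no predictions. We describe the pseudo-expectations on which the three rules of Algorithm~\ref{alg:round} all fail to improve on $\gw$.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\Require Unit vectors $(v_i)_{i\in V}$, a parameter $\eta\in(0,1)$
\Ensure Three random cuts
\State Let $s=\sqrt\eta$. Draw a standard Gaussian vector $g$ and independent standard Gaussians $(g_i)_{i\in V}$.
\State $x_i\gets\sign\ip{g,v_i}$ for all $i$.
\State $x'_i\gets\sign\big(\sqrt{1-s^2}\,\ip{g,v_i}+sg_i\big)$ for all $i$.
\State $x''_i\gets-\sign (Px)_i$ if $|\ip{g,v_i}|\le s$, and $x''_i\gets x_i$ otherwise. Break ties arbitrarily.
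\State \textbf{return} $x,x',x''$
\end{algorithmic}
\caption{Three rounding rules}\label{alg:round}
\end{algorithm}

\begin{theorem}\label{thm:structure}
There is an absolute constant $N_0\ge10^6$ with the following property. Let $N\ge N_0$, let $\eta=N^{-9}$, and let $\pE$ be a degree-$4$ pseudo-expectation. Suppose that each cut of Algorithm~\ref{alg:round} has expected value less than $\gw\pE\val+\eta$. Then for every $(i,j)\in E$ we can write $v_j=h_{ij}+\ell_{ij}$, with $\|\ell_{ij}\|\le2$, so that
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $\E_{ij}|\ip{v_i,v_j}+\rho|\le10^{-6}$;
\item $\E_{j|i}\ip{\ell_{ij},\xi}^2\le1/N$ for every vertex $i$ and every unit vector $\xi$;
\item $\E_{ij}\|h_{ij}\|^2\le0.58$.
\end{enumerate}
\end{theorem}

For example, suppose that the $v_i$ span at most $N/25$ dimensions. Then (II) shows that the projection of $\ell_{ij}$ onto this span has mean squared length at most $1/25$. Hence $\E_{ij}\|h_{ij}\|^2\ge0.64$, contrary to (III). So a $d$-dimensional solution can be rounded with a gain of $\Omega(d^{-9})$.

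To prove the theorem, define
\[
w_{ij}=v_j+\rho v_i\qquad\text{and}\qquad T_i=\E_{j|i}\,w_{ij}^{\otimes3}.
\]
We first show that the third moments $T_i$ nearly vanish.

\begin{lemma}\label{lem:round}
If each cut of Algorithm~\ref{alg:round} has expected value less than $\gw\pE\val+\eta$, then
\[
\E_{ij}|\ip{v_i,v_j}+\rho|=O(\eta^{1/4})\qquad\text{and}\qquad\E_i\|T_i\|=O(\eta^{1/4}).
\]
\end{lemma}

\begin{proof}
Let $\theta_{ij}$ be the angle between $v_i$ and $v_j$. The cut $x$ has expected value $\E_{ij}\theta_{ij}/\pi=\gw\pE\val+\E_{ij}\phi(\theta_{ij})$. Hence $\E_{ij}\phi(\theta_{ij})<s^2$, and neither $x'$ nor $x''$ improves on $x$ by $s^2$ in expectation.

\emph{Angles.} Call an edge \emph{regular} if $|\theta_{ij}-\theta^*|\le0.1$, and \emph{short} if $\theta_{ij}\le s/2$. All other edges have $\phi(\theta_{ij})=\Omega(s)$ by \eqref{eq:slack}, so their measure is $O(s)$.

The cut $x'$ is a hyperplane cut for the angles $\theta'_{ij}=\arccos((1-s^2)\cos\theta_{ij})$. On a short edge, $\theta'_{ij}\ge s\ge\theta_{ij}+s/2$. The difference $|\theta'_{ij}-\theta_{ij}|$ is $O(s^2)$ on a regular edge and $O(s)$ on every edge. If the short edges have measure $p$, we obtain $s^2>ps/(2\pi)-O(s^2)$, so $p=O(s)$.

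Thus the non-regular edges have measure $O(s)$. Applying \eqref{eq:slack} on the regular edges gives $\E_{ij}(\theta_{ij}-\theta^*)^2=O(s)$. Therefore
\begin{equation}\label{eq:angles}
\E_{ij}|\theta_{ij}-\theta^*|=O(\sqrt s),
\end{equation}
which implies the first claim.

\emph{Third moments.} Write $v_j=\cos\theta_{ij}\,v_i+\sin\theta_{ij}\,u_{ij}$, where $u_{ij}$ is a unit vector orthogonal to $v_i$ (add a dimension if necessary). Let $\Phi_i=\E_{j|i}\sign\ip{g,u_{ij}}$. This variable is independent of $\ip{g,v_i}$. Let $A_i$ be the indicator of $|\ip{g,v_i}|\le s$, an event of probability $\Theta(s)$.

With $D=x''-x$, we have
\[
\val(x'')-\val(x)=-\E_iD_i(Px)_i-\tfrac12\E_{ij}D_iD_j .
\]
The probability that $A_iA_j=1$ is $O(s^2)$ on a regular edge and $O(s)$ on every edge. So the last term has expectation $O(s^2)$ in absolute value. For the first term,
\[
-D_i(Px)_i=A_i\big(|(Px)_i|+x_i(Px)_i\big)\ge A_i\big(|\Phi_i|+x_i\Phi_i-2|(Px)_i-\Phi_i|\big).
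\]
Given $A_i=1$, a regular edge has $x_j\ne\sign\ip{g,u_{ij}}$ with probability $O(s)$. Since the other edges have measure $O(s)$, we get $\E_i\E_g[A_i|(Px)_i-\Phi_i|]=O(s^2)$. By independence, $\E_g[A_ix_i\Phi_i]=0$ and $\E_g[A_i|\Phi_i|]=\Omega(s)\cdot\E_g|\Phi_i|\ge\Omega(s)\cdot\E_g\Phi_i^2$. As $x''$ gains less than $s^2$, it follows that $\E_i\E_g\Phi_i^2=O(s)$.

Now write $\arcsin z=\sum_{b\ge0}c_bz^{2b+1}$, where all $c_b>0$ and $c_1=1/6$. For independent $j,k\sim P(i,\cdot)$,
\[
\E_g\Phi_i^2=\frac2\pi\,\E_{j,k}\arcsin\ip{u_{ij},u_{ik}}
=\frac2\pi\sum_{b\ge0}c_b\big\|\E_{j|i}u_{ij}^{\otimes(2b+1)}\big\|^2
\ge\frac1{3\pi}\big\|\E_{j|i}u_{ij}^{\otimes3}\big\|^2 .
\]
So $\E_i\|\E_{j|i}u_{ij}^{\otimes3}\|=O(\sqrt s)$. Finally,
\[
\|w_{ij}-\sin\theta^*\,u_{ij}\|=\|v_j-(\cos\theta^*\,v_i+\sin\theta^*\,u_{ij})\|\le|\theta_{ij}-\theta^*|.
\]
All these vectors have norm at most $2$, so \eqref{eq:angles} gives $\E_i\|T_i\|=O(\sqrt s)$.
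\end{proof}

The event that an edge is uncut has pseudo-probability about $0.155$, so its indicator is skewed. The next proof shows that a low-dimensional part with no third moment can account for only a small share of its variance.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $\delta=O(N^{-9/4})$ bound both quantities in Lemma~\ref{lem:round}. This gives (I) for large $N_0$.

Fix $i$ and abbreviate $w_j=w_{ij}$. Let $\Sigma=\E_{j|i}w_jw_j^{\top}$, and let $\Pi$ project onto the eigenvectors of $\Sigma$ with eigenvalue greater than $1/N$. Define
\[
z_j=\Pi w_j,\qquad \ell_{ij}=w_j-z_j,\qquad h_{ij}=v_j-\ell_{ij}=z_j-\rho v_i .
\]
Then $\|\ell_{ij}\|\le\|w_j\|\le2$, and (II) holds.

We next bound $\E_{j|i}\pE[x_iw_jz_j^2]$. Let $y_k=\Sigma^{-1}\Pi w_k$, with the inverse taken on the range of $\Pi$. Then $\|y_k\|\le2N$ and $z_j=\E_{k|i}\ip{y_k,w_j}w_k$. For neighbors $k,k'$ of $i$ and any $w\in\cH$, Cauchy--Schwarz gives
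\[
\big|\pE[(x_iw)(w_kw_{k'})]\big|\le\|w\|\sqrt{\pE[w_k^2w_{k'}^2]}\le4\|w\|,
\]
because the absolute coefficients of $w_k^2w_{k'}^2$ sum to at most $(1+\rho)^4\le16$. So this linear functional of $w$ equals $\ip{q_{kk'},w}$ for a vector $q_{kk'}$ of norm at most $4$. With $k,k'\sim P(i,\cdot)$ independent, we obtain
\begin{equation}\label{eq:third}
\E_{j|i}\pE[x_iw_jz_j^2]=\E_{k,k'}\ip{T_i,\;y_k\otimes y_{k'}\otimes q_{kk'}}\le16N^2\|T_i\| .
\end{equation}

Let $\tau=(1-\rho)/2$. Since $x_iw_j=x_ix_j+\rho$, we have $\big(\frac{x_i+x_j}{2}\big)^2=\tau+\frac12x_iw_j$. Hence
\begin{align*}
0&\le\pE\Big[\Big(\frac{x_i+x_j}{2}\Big)^2(z_j-2\tau x_i)^2\Big]
=\pE\Big[\big(\tau+\tfrac12x_iw_j\big)\big(z_j^2-4\tau x_iz_j+4\tau^2\big)\Big]\\
&=\tau\|z_j\|^2-4\tau^2\ip{z_j,v_i}+4\tau^3+\tfrac12\pE[x_iw_jz_j^2]-2\tau\ip{w_j,z_j}+2\tau^2\ip{w_j,v_i}.
\end{align*}
Here $\ip{w_j,z_j}=\|z_j\|^2$. Also $\E_{ij}|\ip{w_j,v_i}|\le\delta$, and so $\E_{ij}|\ip{z_j,v_i}|\le\delta+N^{-1/2}$ by (II). Averaging over $(i,j)$, using \eqref{eq:third} and dividing by $\tau$, we get
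\[
\E_{ij}\|z_j\|^2\le4\tau^2+O(N^2\delta+N^{-1/2})=(1-\rho)^2+O(N^{-1/4}).
\]
Therefore $\E_{ij}\|h_{ij}\|^2\le\rho^2+(1-\rho)^2+O(N^{-1/4})$. As $\rho^2+(1-\rho)^2<0.573$, this proves (III) for large $N_0$.
\end{proof}

\section{Our Algorithm for General Graphs}

\paragraph{Overview of the Algorithm.}
Without looking at the predictions, we split the edges into small dense pieces and a remainder (Section~\ref{sec:decomp}). Up to a small error, the adjacency operator of the remainder is a matrix $B$ with very short rows. So $Bx^*$ is close to a multiple of $BY$, and we add this fact to the relaxation as a constraint.

In the analysis, we suppose that the conclusion of Theorem~\ref{thm:structure} holds. We then show that $\|h_{ij}\|^2$ is too large on average, both on the pieces (Section~\ref{sec:light}) and on the remainder (Section~\ref{sec:proof}). The constants $C_1$ and $C_2$ in Algorithm~\ref{alg:main} come from Lemmas~\ref{lem:decomp} and~\ref{lem:light}. Distances are measured in $\|\cdot\|_\nu$, so the constraint bounds the pseudo-expectation of a quadratic polynomial.

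\begin{algorithm}[ht]
\begin{algorithmic}[1]
\Require A weighted graph $G$, predictions $Y$, a lower bound $\eps$ on their bias
\Ensure A cut of $G$
\State $\kappa\gets10^{-7}\eps^2$, \ $K\gets\kappa^{-C_1}$, \ $N\gets\max\{N_0,\exp(C_2\sqrt{\ln K\ln\ln K})\}$, \ $\eta\gets N^{-9}$.
\State Compute the matrix $B$ of Lemma~\ref{lem:decomp}.
\State Find a degree-$4$ pseudo-expectation that maximizes $\pE\val(x)$ subject to
\[
\pE\,\dist\big(Bx,\operatorname{span}(BY)\big)^2\le\gamma^2 .
\]
\State If there is none, \textbf{return} an arbitrary cut.
\State Run Algorithm~\ref{alg:round} independently $\lceil12/\eta\rceil$ times, and \textbf{return} the best cut found.
\end{algorithmic}
\caption{Finding a cut with $\eps$-accurate predictions}\label{alg:main}
\end{algorithm}

\begin{theorem}\label{thm:general}
Let $x^*$ be any cut, and let $Y$ be pairwise independent $\eps$-accurate predictions of $x^*$. With probability at least $0.99$, Algorithm~\ref{alg:main} returns a cut of value at least $\gw\val(x^*)+\Delta(\eps)$. It runs in time $\poly(n,1/\eps)$.
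\end{theorem}

Theorem~\ref{thm:main} follows, because $\val(x^*)\le1$.

\subsection{Decomposing the Graph}\label{sec:decomp}

\begin{lemma}\label{lem:decomp}
There is an absolute constant $C_1\ge3$ with the following property. For $\kappa\in(0,1/3]$, we can compute in time $\poly(n,\log(1/\kappa))$ a matrix $B$ and a partition of $E$ into a \emph{remainder} $E_0$ and a collection of \emph{pieces}, such that
\begin{enumerate}[label=(\alph*)]
\item each piece $H$ lies in $S\times S$ for a set $S$ with $|S|\le\kappa^{-C_1}$ and $\mu(H)\ge10^{-6}\nu(S)$;
\item $\|B\|_*^2\le16\kappa$;
\item every field $F$ satisfies $\big|\sum_{(i,j)\in E_0}\mu(i,j)\ip{F_i,F_j}-\ip{F,BF}_\nu\big|\le2\gamma\|F\|_\nu^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an edge \emph{unbalanced} if one endpoint has less than $\kappa$ times the $\nu$-measure of the other. Put all such edges in $E_0$. Let $U(i,j)=P(i,j)$ if $\nu(j)<\kappa\nu(i)$, and $U(i,j)=0$ otherwise. Since $P(i,j)\le\nu(j)/\nu(i)$, the entries of $U$ are at most $\kappa$. Its row sums are at most $1$, so $\|U\|_*^2\le\kappa$. The unbalanced edges contribute exactly $2\ip{F,UF}_\nu$ to the sum in (c).

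Give each other edge $(i,j)$ the level $l$ for which $\min\{\nu(i),\nu(j)\}\in(\kappa^{l+1},\kappa^l]$. Both endpoints then have measure in $(\kappa^{l+1},\kappa^{l-1}]$. Let $G_0$ and $G_1$ consist of the edges of even and odd level. Within each of these graphs, edges of different levels share no vertex. So the measures of two vertices in one component differ by a factor of at most $\kappa^{-2}$.

We remove pieces from each $G_b$ as follows. Let $R$ be the matrix $P$ restricted to the current edges of $G_b$. It is self-adjoint with respect to $\nu$ and has norm at most $1$. Let $\Pi$ be its spectral projection for the eigenvalues with $|\lambda|\ge\gamma$.

Suppose that $\Pi(k,k)>\kappa$ for some $k$, and let $t=\lceil\ln(1/\kappa)\rceil$. The numbers $R^s(k,k)$ are the moments of a probability measure that gives mass $\Pi(k,k)$ to $\{|\lambda|\ge\gamma\}$. Hence $a=R^{2t}(k,k)\ge\kappa\gamma^{2t}$, and Jensen's inequality gives
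\[
\beta=R^{2t+2}(k,k)/a\ge a^{1/t}\ge\gamma^2/e .
\]
Lemma~\ref{lem:local} yields a set $S$ in the component of $k$ with $\nu(S)\le\kappa^{-O(1)}\nu(k)$, and therefore $|S|\le\kappa^{-O(1)}$. The current edges inside $S$ have measure at least $\gamma^2\nu(S)/(32e)\ge10^{-6}\nu(S)$. We make these edges a piece, delete them, and repeat. This ends after at most $n^2$ steps, and (a) holds.

Put the surviving edges in $E_0$. Let $R_b$ and $\Pi_b$ be the final matrices for $G_b$, and let $Q_b=R_b\Pi_b$. Then $R_b-Q_b$ has operator norm at most $\gamma$. Self-adjointness gives $\nu(i)Q_b(i,k)=\nu(k)Q_b(k,i)$, so
\[
\|Q_b\|_*^2=\sum_k\nu(k)\,Q_b^2(k,k)\le\sum_k\nu(k)\,\Pi_b(k,k)\le\kappa .
\]
Thus $B=2U+Q_0+Q_1$ satisfies (b) and (c).
\end{proof}

\subsection{Light Edges Form a Small-Set Expander}\label{sec:light}

Fix vectors $v_i$, $h_{ij}$, $\ell_{ij}$ as in the conclusion of Theorem~\ref{thm:structure}, and let $\sigma_{ij}=(\|h_{ij}\|^2+\|h_{ji}\|^2)/2$. Call an edge \emph{light} if
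\[
\ip{v_i,v_j}\le-0.68\qquad\text{and}\qquad\sigma_{ij}\le0.66 .
\]
Let $L$ be the set of light edges. For a nonempty vertex set $S$, put
\[
m(S)=\mu\big(L\cap(S\times S)\big)\qquad\text{and}\qquad q(S)=m(S)/\nu(S).
\]

\begin{lemma}\label{lem:light}
There is an absolute constant $C_2$ such that, if $K\ge16$ and $N\ge\exp(C_2\sqrt{\ln K\ln\ln K})$, then every nonempty set $S_0$ of at most $K$ vertices has $q(S_0)<10^{-8}$.
\end{lemma}

\begin{proof}
Let $q_0=10^{-8}$, and suppose that $q(S_0)\ge q_0$. We find a subset of $S_0$ whose light edges are fairly dense and have few large eigenvalues, and then show that such a subset cannot exist.

\emph{Step 1: an extremal subset.} Obtain $S_1$ from $S_0$ by deleting all vertices of measure less than $q_0\nu(S_0)/(4K)$. This removes light edges of measure at most $q_0\nu(S_0)/2$, so $q(S_1)\ge q_0/2$. Let $r=\sqrt{\ln K/\ln\ln K}\ge1$. Choose a nonempty $S\subseteq S_1$ that maximizes
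\[
\Psi(S)=q(S)^r/\nu(S),
\]
and write $q=q(S)$ and $m=m(S)$. Since $\Psi(S)\ge\Psi(S_1)$ and $\nu(S)\ge q_0\nu(S_1)/(4K)$,
\begin{equation}\label{eq:q}
1/q\le(2/q_0)(4K/q_0)^{1/r}=O(K^{1/r}).
\end{equation}
For $i\in S$, let $d(i)=\mu(L\cap(\{i\}\times S))$, so that $d(S)=m$. We claim that
\begin{equation}\label{eq:mindeg}
d(i)\ge q\,\nu(i)/2\qquad\text{for all }i\in S.
\end{equation}
Otherwise $m(S\setminus\{i\})=m-2d(i)>q\,\nu(S\setminus\{i\})$, and deleting $i$ would increase $\Psi$.

\emph{Step 2: few large eigenvalues.} Let $W$ be the random walk on the light edges inside $S$; that is, $W(i,j)=\mu(i,j)/d(i)$ on those edges. Let $\chi_t=\operatorname{Tr}W^{2t}$. Fix $t\ge0$ and put $\beta=\chi_{t+1}/\chi_t$.

Pick $k\in S$ with probability proportional to $a_k=W^{2t}(k,k)$. The ratio $W^{2t+2}(k,k)/a_k$ lies in $[0,1]$ and has mean $\beta$. So it is at least $\beta/2$ with probability at least $\beta/2$. The event $a_k<\beta\chi_t\,d(k)/(4m)$ has probability at most $\beta/4$. Hence some $k$ has ratio at least $\beta/2$ and $a_k\ge\beta\chi_t\,d(k)/(4m)$.

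Lemma~\ref{lem:local}, applied at this $k$ with $\omega=d$, gives a nonempty $S'\subseteq S$ with
\[
d(S')\le\frac{1024\,m}{\beta^3\chi_t}\qquad\text{and}\qquad m(S')\ge\frac{\beta}{64}\,d(S').
\]
By \eqref{eq:mindeg}, it follows that $\nu(S')\le2048\,\nu(S)/(\beta^3\chi_t)$ and $q(S')\ge\beta q/128$. The inequality $\Psi(S')\le\Psi(S)$ now yields
\[
\chi_t\le2048\,\beta^{-3}(128/\beta)^r\le(e^5/\beta)^{r+3}.
\]
Taking logarithms and substituting $\beta=\chi_{t+1}/\chi_t$, we get
\[
\ln\chi_{t+1}\le\Big(1-\frac1{r+3}\Big)\ln\chi_t+5 .
\]
Since $\chi_0=|S|\le K$, this gives $\ln\chi_t\le e^{-t/(r+3)}\ln K+5(r+3)$ for all $t$.

Take $t=\lceil(r+3)\ln\ln K\rceil$. The number $M$ of eigenvalues of $W$ with $|\lambda|\ge\gamma$ satisfies $M\le\gamma^{-2t}\chi_t=\exp(O(r\ln\ln K))$. Together with \eqref{eq:q},
\begin{equation}\label{eq:rank}
M/q\le\exp\big(O(\sqrt{\ln K\ln\ln K})\big).
\end{equation}

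\emph{Step 3: the contradiction.} In this step, $(i,j)$ is drawn from $\mu$ conditioned on $L\cap(S\times S)$. So $i$ has distribution $d/m$ and $j\sim W(i,\cdot)$, and the pair is symmetric.

Let $\bar v$ be the projection of the field $(v_i)_{i\in S}$ onto the $M$ eigenfunctions just counted. All the vectors $\bar v_i$ lie in one subspace $Z\subseteq\cH$ of dimension at most $M$. Let $A^2=\E\|\bar v_j\|^2$. The other eigenvalues are less than $\gamma$ in absolute value, so
\[
0.68\le|\E\ip{v_i,v_j}|\le A^2+\gamma,
\]
and hence $A\ge\sqrt{0.67}$.

Let $\Pi_Z$ be the projection onto $Z$. By \eqref{eq:mindeg}, $W(i,j)\le(2/q)P(i,j)$. Summing (II) over an orthonormal basis of $Z$ therefore gives $\E\|\Pi_Z\ell_{ij}\|^2\le2M/(qN)$. By symmetry, $\E\|h_{ij}\|^2=\E\sigma_{ij}\le0.66$. Thus
\[
A^2=\E\ip{\bar v_j,v_j}=\E\ip{\bar v_j,h_{ij}}+\E\ip{\bar v_j,\Pi_Z\ell_{ij}}\le A\Big(\sqrt{0.66}+\sqrt{2M/(qN)}\Big).
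\]
For large $C_2$, \eqref{eq:rank} gives $N\ge10^5M/q$. Then $A\le\sqrt{0.66}+0.005<\sqrt{0.67}$, a contradiction.
\end{proof}

\subsection{Using the Predictions}\label{sec:proof}

\begin{lemma}\label{lem:gain}
Let $\pE$ be any feasible solution of the program in Algorithm~\ref{alg:main}. Then one of the three cuts of Algorithm~\ref{alg:round} has expected value at least $\gw\pE\val+\eta$.
\end{lemma}

\begin{proof}
Suppose not. Then Theorem~\ref{thm:structure} applies, and $\E_{ij}\sigma_{ij}\le0.58$ by (III). We bound the same expectation from below.

\emph{The pieces.} Let $H\subseteq S\times S$ be a piece. By Lemma~\ref{lem:light} and Lemma~\ref{lem:decomp}(a),
\[
\mu(L\cap H)\le10^{-8}\nu(S)\le0.01\,\mu(H).
\]
By (I), the edges with $\ip{v_i,v_j}>-0.68$ have measure at most $0.001$. Every other edge that is not light has $\sigma_{ij}>0.66$. Hence
\begin{equation}\label{eq:pieces}
\sum_{(i,j)\notin E_0}\mu(i,j)\,\sigma_{ij}\ge0.66\big(1-\mu(E_0)\big)-0.008 .
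\end{equation}

\emph{The remainder.} Let $y=BY/\|BY\|_\nu$, with $y=0$ if $BY=0$. Let $c=\E_i\,y_i(Bv)_i\in\cH$. The constraint of the program says that
\[
\E_i\|(Bv)_i-y_ic\|^2=\|Bv\|_\nu^2-\|c\|^2=\pE\big[\|Bx\|_\nu^2-\ip{Bx,y}_\nu^2\big]\le\gamma^2 .
\]
Choose a unit vector $\xi$ such that $c$ is a multiple of $\xi$. Write $v_i=p_i\xi+F_i$ with $F_i\perp\xi$. Then $(BF)_i$ is the component of $(Bv)_i-y_ic$ orthogonal to $\xi$, so $\|BF\|_\nu\le\gamma$. As $\|F\|_\nu\le1$, Lemma~\ref{lem:decomp}(c) gives
\[
\Big|\sum_{(i,j)\in E_0}\mu(i,j)\ip{F_i,F_j}\Big|\le3\gamma .
\]
We have $\ip{v_i,v_j}=p_ip_j+\ip{F_i,F_j}$. By (I) and the symmetry of $E_0$,
\[
\sum_{(i,j)\in E_0}\mu(i,j)\,p_j^2\ge-\sum_{(i,j)\in E_0}\mu(i,j)\,p_ip_j\ge\rho\,\mu(E_0)-3\gamma-10^{-6}.
\]
On the other hand, $p_j=\ip{h_{ij},\xi}+\ip{\ell_{ij},\xi}$, where $\|h_{ij}\|\le3$ and $\|\ell_{ij}\|\le2$. So $p_j^2\le\|h_{ij}\|^2+8|\ip{\ell_{ij},\xi}|$. By (II), the last term has expectation at most $8N^{-1/2}\le0.008$. Using the symmetry of $E_0$ again,
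\begin{equation}\label{eq:rest}
\sum_{(i,j)\in E_0}\mu(i,j)\,\sigma_{ij}\ge0.66\,\mu(E_0)-0.04 .
\end{equation}

Adding \eqref{eq:pieces} and \eqref{eq:rest} gives $\E_{ij}\sigma_{ij}\ge0.612>0.58$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The matrix $B$ does not depend on $Y$. The variables $Y_i/(2\eps)$ are pairwise independent, with mean $x_i^*$ and variance at most $1/(4\eps^2)$. By Lemma~\ref{lem:decomp}(b),
\[
\E_Y\Big\|Bx^*-\frac{BY}{2\eps}\Big\|_\nu^2\le\frac{\|B\|_*^2}{4\eps^2}\le\frac{4\kappa}{\eps^2}=4\cdot10^{-7}.
\]
If the true bias exceeds $\eps$, the same computation with the true bias gives a smaller bound. By Markov's inequality, evaluation at $x^*$ is feasible with probability at least $0.996$. In that case the optimal solution has $\pE\val\ge\val(x^*)$.

By Lemma~\ref{lem:gain}, one of the three cuts then has expected value at least $\gw\val(x^*)+\eta$. Values lie in $[0,1]$, so a single run reaches $\gw\val(x^*)+\eta/2$ with probability at least $\eta/2$. All runs fail with probability at most $e^{-6}<0.003$.

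Finally, $\ln K=O(\ln(8/\eps))$. So $\eta/2\ge\Delta(\eps)$ when $C$ is large enough, and $1/\eta=O(1/\eps)$. The running time is therefore $\poly(n,1/\eps)$.
\end{proof}

\subsection{Extension to Dynamic Streams and Other Settings}

\begin{proof}[Proof of Corollary~\ref{cor:stream}]
We use the following result of Kapralov, Lee, Musco, Musco and Sidford \cite{KLM+17}. For $\zeta\in(0,1)$, one pass over a dynamic stream suffices to compute, with high probability, a weighted graph $G'$ that preserves the weight of every cut of $G$ up to a factor $1\pm\zeta$. This takes $n\cdot\poly(\log n)/\zeta^2$ space and polynomial time. It remains to run Algorithm~\ref{alg:main} on $G'$ with the predictions $Y$, taking $\zeta=\Delta(\eps)/4$. The space bound refers to the memory kept while reading the stream; this postprocessing step uses polynomial working space.

The graph $G'$ is independent of $Y$, and Theorem~\ref{thm:general} applies to $x^*$ whether or not it is optimal in $G'$. So the output has at least $\gw+\Delta(\eps)$ times the weight of $x^*$ in $G'$. In $G$, its ratio is at least
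\[
(\gw+\Delta(\eps))\cdot\frac{1-\zeta}{1+\zeta}\ge\gw+\frac{\Delta(\eps)}{2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:other}]
For (a), give every unrevealed vertex an independent uniform label. The result is a vector of pairwise independent $(p/2)$-accurate predictions.

For (b), sample each vertex independently with probability $p=1/(10D)$. With probability at least $0.9$ the sample has at most $n/D$ vertices; otherwise we give up. Run the algorithm of (a) for every labeling of the sample, and return the best cut. One of these labelings agrees with $x^*$.
\end{proof}

\section{Conclusion}

We have shown that $\eps$-accurate predictions improve the polynomial-time approximation ratio of MAX-CUT by $\eps^{o(1)}$, where the previous margin was $\tilde\Omega(\eps^4)$. The guarantee holds on all weighted graphs and carries over to dynamic streams. The constant in $\Delta(\eps)$ is large and we have not optimized it, so the improvement is asymptotic in $1/\eps$.

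We do not prove a matching hardness result. The main open question is whether the margin must tend to zero with $\eps$ at all, or whether every constant bias yields one fixed ratio above $\gw$. It would also be interesting to treat other constraint satisfaction problems. Our proof rests on the inequality $\rho^2+(1-\rho)^2<\rho$, which holds because the critical correlation $\rho$ of MAX-CUT exceeds $1/2$.

\appendix
\section{Proof of Lemma~\ref{lem:local}}\label{app:local}

All norms and inner products here are taken with respect to $\omega$, and $\|\cdot\|$ is the $L^2$ norm. The operator $R$ is self-adjoint and has norm at most $1$, so $\beta\le1$.

Let $f(i)=R^t(k,i)/\omega(i)$. The functions $f$ and $Rf$ are nonnegative, are supported on the component of $k$, and have $L^1$ norm at most $1$. Moreover,
\[
\|f\|^2=a/\omega(k)\qquad\text{and}\qquad\|Rf\|^2=\beta\|f\|^2 .
\]
Put $F=f+Rf/\sqrt\beta$. Then $\|F\|\le2\|f\|$ and $\|F\|_1\le2/\sqrt\beta$. All terms in the expansion of $\ip{F,RF}$ are nonnegative, and keeping the two cross terms gives
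\[
\ip{F,RF}\ge2\|Rf\|^2/\sqrt\beta=2\sqrt\beta\,\|f\|^2 .
\]

Let $c=\beta^{3/2}\|f\|^2/32$, and obtain $F'$ from $F$ by replacing all values below $c$ with zero. The support of $F'$ has measure at most $\|F\|_1/c\le64\,\omega(k)/(\beta^2a)$. Also $\|F-F'\|^2\le c\|F\|_1\le\beta\|f\|^2/16$. Hence
\[
\ip{F',RF'}\ge\ip{F,RF}-2\|F\|\,\|F-F'\|\ge\sqrt\beta\,\|f\|^2\ge\frac{\sqrt\beta}{4}\|F'\|^2,
\]
and in particular $F'\ne0$.

For $z\ge0$, let $S_z=\{i:F'(i)^2>z\}$. Then $\int_0^\infty\omega(S_z)\,dz=\|F'\|^2$. By Cauchy--Schwarz,
\begin{align*}
\int_0^\infty m(S_z\times S_z)\,dz&=\sum_{i,j}m(i,j)\min\{F'(i),F'(j)\}^2\\
&\ge\frac{\ip{F',RF'}^2}{\sum_{i,j}m(i,j)\max\{F'(i),F'(j)\}^2}
\ge\frac{\ip{F',RF'}^2}{2\|F'\|^2}\ge\frac{\beta}{32}\|F'\|^2 .
\end{align*}
So some nonempty $S_z$ satisfies $m(S_z\times S_z)\ge\beta\,\omega(S_z)/32$. It lies in the support of $F'$, and we find it by trying all level sets. \qed

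\end{document}
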